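\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\LL}{\mathcal L}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\OO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title{Multinets of large degree, cubic curves, and reduction modulo primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a three-class multinet of large degree $d$ in the complex projective plane belongs to one of four explicit families as soon as a single point lies on $d^{1-c}$ of its lines, counted with multiplicity. Here $c>0$ is an absolute constant. The same conclusion holds if most lines of two classes are dual to points of a curve of degree $d^c$. No group structure is assumed and multiple lines are allowed. Combining this with a Riemann-Hurwitz inequality over finite fields, we bound the degree of a multinet over a fixed number field by a power of its logarithmic height. In particular, for an arrangement of any rank with $b$-digit integer coefficients, each nonlocal component of the first resonance variety is supported on a number of hyperplanes bounded by a polynomial in $b$.
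\end{abstract}
\maketitle

\setlength{\parindent}{0pt}
\setlength{\parskip}{.3cm}

\section{Introduction}

Falk and Yuzvinsky \cite{FY} proved that the components of the first resonance variety of a complex arrangement correspond to multinets, and that multinets correspond to pencils of plane curves with at least three completely reducible fibers. To know all resonance components one must therefore know all multinets. Unless its lines are concurrent, a multinet has at most four classes \cite{PY,Yu09}, and any three of the classes form a multinet. The problem thus becomes that of finding the solutions of
$$F+G+H=0$$
in coprime ternary forms, each a product of $d$ linear factors.

The known classification results need either a small degree or a strong hypothesis. Nets of degree at most six were treated by Urz\'ua \cite{Ur}. Nets whose Latin square is a group table were studied by Yuzvinsky \cite{Yu04} and classified by Korchm\'aros, Nagy and Pace \cite{KNP}; group-labeled multinets without multiple lines are the subject of \cite{KN}. Blokhuis, Korchm\'aros and Mazzocca \cite{BKM} determined the nets in which an entire class passes through one point. Bartz and Yuzvinsky \cite{BY} found many examples as plane sections of a reflection arrangement in $\CP^3$.

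In Section~2 we list four families, which we call \emph{standard}. In three of them the lines are dual to points of a cubic, and the fourth consists of the plane sections just mentioned. Our first main result, Theorem~\ref{main}, says that \emph{a multinet of large degree $d$ is standard if one point lies on lines of total multiplicity $d^{1-c}$, or if most lines of two classes are dual to points of a curve of degree $d^c$}. The first condition is met whenever one of the line or point multiplicities of \cite{FY} is that large.

Our second main result, Theorem~\ref{height}, has no geometric hypothesis. It says that \emph{for each number field $K$ there is a constant $\kappa$ such that a nonconcurrent multinet over $K$ of height at most $T$ has degree at most $\kappa(\log T)^\kappa$}. Counting the available lines gives only a power of $T$. The same bound follows for the number of hyperplanes supporting a nonlocal resonance component, in any rank.

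The first theorem rests on the observation that a point of high multiplicity produces a linear relation among high powers of the linear forms. This confines the dual points to a curve of low degree, where the theory of collinear triples of Elekes and Szab\'o \cite{ES,RSZ} applies. For the second theorem we reduce modulo primes of norm slightly less than $d$. The Riemann-Hurwitz formula of \cite{FY} shows that a finite plane of that size has no room for the multinet, so most lines must collide with others. These collisions again produce a curve of low degree.

We expect that all multinets of large degree are standard, and hence that the degree is bounded over each number field regardless of height. We prove neither statement. What remains open is the case in which all multiplicities are below $d^{1-c}$ and no curve of low degree is available. Collinear triples in the real plane are studied without any such curve in \cite{Cub}; that work is not used here.

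The paper is organized as follows. Section~2 contains the examples and two algebraic lemmas. Section~3 contains the incidence geometry. The classification is proved in Section~4, and the results over finite fields and number fields in Section~5.

\section{Multinets and curves in the dual plane}

Unless stated otherwise, a multinet is a $(3,d)$-multinet in the sense of \cite{FY}, with relatively prime multiplicities, whose lines are not all concurrent. We regard its lines as points of the dual plane $\PP$. The classes are then disjoint sets $A,B,C\subset\PP$. Each point $x$ has a positive integer \emph{weight} $m(x)$, and each class has total weight $d$. A line $\ell\subset\PP$ is \emph{mixed} if it meets two classes. All three classes then have the same weight $n_\ell$ on $\ell$. Summing over mixed lines,
\begin{equation}\label{sums}
\sum_{\ell\ni x}n_\ell=d\quad\text{for each point $x$ of the multinet},\qquad \sum_\ell n_\ell^2=d^2 .
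\end{equation}
Let $F,G,H$ be the products of the linear forms in $A,B,C$, with the weights as exponents. By \cite[Theorem 3.11]{FY} they can be scaled so that $F+G+H=0$.

\begin{lemma}\label{basic}
The multinet has at least $d+2$ points. A mixed line $\ell$ contains at least $n_\ell+2$ of them, and $n_\ell\le d/2$.
\end{lemma}

\begin{proof}
By the Mason-Stothers theorem, three coprime binary forms of degree $n\geq1$ with sum zero have at least $n+2$ distinct linear factors. Apply this to the restrictions of $F,G,H$ to a general line, and to their leading forms at the base point dual to $\ell$. For the last claim take $a\in A\setminus\ell$. For each $b\in B\cap\ell$, the class $C$ has weight at least $m(b)$ on the line $ab$, and none of that weight lies on $\ell$. Hence $d-n_\ell\ge n_\ell$.
\end{proof}

\begin{example}\label{ex1}
The smooth points of a reduced cubic in $\PP$ carry a group law in which collinear triples have sum zero. Three disjoint cosets of a finite subgroup, with sum zero, form an \emph{algebraic net} \cite{Yu04}. For a reducible cubic, each linear component carries one coset. When the cubic is a triangle we obtain the Fermat net $y^n-z^n,\ z^n-x^n,\ x^n-y^n$.
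\end{example}

\begin{example}\label{ex2}
Let $t_1,t_2,t_3$ be distinct, with $t_1t_2t_3=1$. Put
$$F_i=(x^n-t_iy^n)(y^n-t_iz^n)(z^n-t_ix^n).$$
If $e_1,e_2,e_3$ are the elementary symmetric functions of the $t_i$, then $1-t_i^3=e_2t_i-e_1t_i^2$. So $F_i=t_iU+t_i^2V$ with $U,V$ independent of $i$, and the $F_i$ lie in a pencil.
\end{example}

\begin{example}\label{ex3}
Use affine coordinates $s=u+v$, $w=uv$, so that the equations $(u-t)(v-t)=0$ define the tangents to a conic. For distinct nonzero $t_1,t_2,t_3$ and $\{i,j,k\}=\{1,2,3\}$, put
$$F_i=(u^n-t_i)(v^n-t_i)(w^n-t_jt_k).$$
With $S=u^n+v^n$ and $W=w^n$ we have $F_i=(W^2-e_2W+e_3S)+t_i(e_1W-SW-e_3)$. Again the $F_i$ lie in a pencil. Multinets of this shape and of the preceding one were found in \cite{KN}.
\end{example}

\begin{example}\label{ex4}
For linear forms $x_0,\dots,x_3$ in three variables, the products
$$(x_0^n-x_1^n)(x_2^n-x_3^n),\quad (x_0^n-x_2^n)(x_3^n-x_1^n),\quad (x_0^n-x_3^n)(x_1^n-x_2^n)$$
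have sum zero. Dividing by their greatest common divisor gives the \emph{induced} multinets of \cite{BY}. The choice $x_3=0$ gives the multinet of the group $G(n,1,3)$. Taking $x_3$ proportional to $x_2$ gives
\begin{equation}\label{five}
x^n(y^n-z^n),\quad (y^n-x^n)(z^n-tx^n),\quad (z^n-x^n)(y^n-tx^n).
\end{equation}
\end{example}

\begin{definition}
A multinet is \emph{standard} if, in suitable coordinates, it is one of those in Examples~\ref{ex1}--\ref{ex4}.
\end{definition}

Our counting arguments will identify a multinet only up to a small proportion of its lines. The next lemma removes that error.

\begin{lemma}\label{rigid}
Let $F_0,G_0,H_0$ be pairwise coprime products of linear forms with sum zero, and let $\mu\ge1$ be an integer. Suppose that at most $s$ lines occur as zeros or poles of $F/F_0^\mu$, $G/G_0^\mu$, $H/H_0^\mu$.
\begin{enumerate}
\item If $H$ and $H_0$ have more than $3s$ common lines, not all concurrent, then $F,G,H$ are scalar multiples of $F_0,G_0,H_0$.
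\item If $(F_0,G_0,H_0)$ is the Fermat net of degree $n>4s+1$, then the multinet is the Fermat net or the multinet of $G(n,1,3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The rational function $\rho=(F/G)(G_0/F_0)^\mu$ is constant on each common line of $H$ and $H_0$. If $\rho$ is not constant, then $d\rho/\rho$ defines a foliation of degree at most $s-2$ which leaves those lines invariant. A foliation of degree $e\ge1$ has at most $3e$ invariant lines \cite{Pe}. Hence ours has degree zero. This means that $\rho$ is a function on a pencil of lines, and that the common lines belong to this pencil.

In case (i), therefore, $\rho$ is constant, and $F,G$ are multiples of $F_0^\mu,G_0^\mu$. Then $\mu=1$ by \cite[Proposition 3.14]{FY}. Now $H$ and $H_0$ are members of one pencil with a common component, so they are proportional.

In case (ii) we apply the first paragraph to each class. We obtain functions $\rho_1(y/z)$, $\rho_2(z/x)$, $\rho_3(x/y)$ with product $1$. Their zeros and poles can cancel only along the coordinate lines, so they are monomials with a common exponent $j\in\mathbb Z$. Thus
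$$\alpha x^j(y^n-z^n)^\mu+\beta y^j(z^n-x^n)^\mu+\gamma z^j(x^n-y^n)^\mu=0$$
with $\alpha\beta\gamma\ne0$. The leading forms at $[1:1:1]$ show that $\mu=1$. The monomial $x^jy^n$ then cancels only if $j=0$ or $j=n$.
\end{proof}

We come to the source of our curves. Power sums are used in a similar way in \cite{BKM} when $k=d$. The second half of the proof is an argument of Cayley-Bacharach type; compare \cite{EP}.

\begin{lemma}\label{cover}
Suppose $A$ has weight $k\ge10\sqrt d$ on a line $L\subset\PP$. Then $Z=(B\cup C)\setminus L$ lies on a reduced curve of degree at most $4d/k$, each component of which contains at least $k/2$ points of $Z$.
\end{lemma}

\begin{proof}
Take affine coordinates $\xi\in\C^2$ centered at the point dual to $L$. Write $F=F_LF'$, $G=G_LG'$, $H=H_LH'$, where $F_L,G_L,H_L$ collect the factors vanishing at $0$ and $F'(0)=G'(0)=H'(0)=1$. If $L$ is mixed then $F_L+G_L+H_L=0$, whence $G_L(G'-H')=F_L(H'-F')$. If not, then $G_L=-H_L$ is a constant and $G_L(G'-H')=-F_LF'$. In both cases $F_L$ divides $G'-H'$. So $\log(G'/H')$ vanishes to order at least $k$ at $0$.

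Identify $\PP\setminus L$ with $\C^2$ by writing its elements as $1-\langle x,\xi\rangle$. Put $g=m$ on $B$ and $g=-m$ on $C$. Expanding the logarithm, and using $\sum_Zg=0$, we obtain
\begin{equation}\label{moments}
\sum_{x\in Z}g(x)P(x)=0\qquad\text{for every polynomial $P$ of degree less than $k$.}
\end{equation}

Let $\Gamma$ be a curve of least degree $e$ through $Z$. It is reduced, and $e\le2\sqrt d\le k/5$. Let $\Gamma_i$ be a component, of degree $e_i$, and let $Z_i$ consist of the points of $Z$ on no other component. By minimality $Z_i\ne\emptyset$. Taking $P$ in \eqref{moments} divisible by the equations of the other components, we see that $Z_i$ imposes dependent conditions on curves of degree $k-1-e$.

Put $j=k-2e$. A subset of a complete intersection of type $(e_i,j)$ imposes independent conditions in all degrees at least $e_i+j-2$, and $e_i+j-2\le k-1-e$. So every curve of degree $j$ through $Z_i$ contains $\Gamma_i$. Therefore
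$$|Z_i|\ge\binom{j+2}2-\binom{j-e_i+2}2\ge e_i\Bigl(k-\frac{5e}2\Bigr)\ge\frac{e_ik}2 .$$
Summing over $i$ gives $ek/2\le2d$.
\end{proof}

\section{Collinear triples on curves of low degree}

From now on we consider sequences of multinets with $d\to\infty$, and pass to subsequences without comment. All sets and curves depend on the term of the sequence. A set is \emph{large} if it has at least $d^{1-o(1)}$ elements, and \emph{small} if it has $O(d^{1-\epsilon})$ elements for some fixed $\epsilon>0$. Along a subsequence, any given set is one or the other. A curve has \emph{low degree} if its degree is $d^{o(1)}$.

A family of ordered triples is \emph{proper} if it involves $O(d)$ points, each triple consists of three distinct collinear points, and different triples span different lines. We use four known results.

\begin{enumerate}
\item[(Q1)] \cite{To,Za} At most $O(N^2/r^3+N/r)$ complex lines contain $r\ge2$ or more of $N$ given points.
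\item[(Q2)] \cite[Theorem 6.1]{RSZ} Let $\Gamma_1,\Gamma_2,\Gamma_3$ be irreducible curves of degree at most $e$. A proper family in $\Gamma_1\times\Gamma_2\times\Gamma_3$ has $O(e^{O(1)}d^{11/6})$ members, unless $\Gamma_1\cup\Gamma_2\cup\Gamma_3$ is a cubic. The polynomial dependence on $e$ comes from \cite[Theorem 1.2]{RSZ}.
\item[(Q3)] \cite{ST} Given $N$ points of $\CP^1$, at most $O(N^6/t^5)$ M\"obius transformations send $t\ge3$ or more of them to points of the set.
\item[(Q4)] \cite[Proposition A.5]{GT} Let $X,Y,Z$ be subsets of size $(1+o(1))n$ in an abelian group, with $(1-o(1))n^2$ solutions of $x+y+z=0$. Then they differ in $o(n)$ elements from three cosets of a finite subgroup, and these cosets have sum zero.
\end{enumerate}

Let $\Phi$ be a set of isomorphisms from a line or smooth conic $\Gamma$ to a fixed line or smooth conic. We say that $\Phi$ has \emph{type} $\tau\subset\Gamma$ if any two of its members agree exactly on $\tau$. Two cases will occur. For distinct lines $L_1,L_2,L_3$, the projections $L_1\to L_3$ from points of $L_2\setminus(L_1\cup L_3)$ have type $L_1\cap(L_2\cup L_3)$. For a conic $Q$ and a line $L$, the involutions $\iota_a$ of $Q$ with centers $a\in L\setminus Q$ have type $L\cap Q$. The next lemma adapts Elekes' sum-product argument \cite{El}.

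\begin{lemma}\label{types}
Let $\Phi,\Phi'$ be sets of $O(d)$ maps on $\Gamma$, of different types. Suppose each point of $X\subset\Gamma$ is sent into the multinet by at least $d^{1-\delta}$ members of $\Phi$, and by at least $d^{1-\delta}$ members of $\Phi'$. Then $|X|=O(d^{4/5+3\delta})$.
\end{lemma}

\begin{proof}
The maps $\varphi'\varphi^{-1}$ are pairwise distinct. Indeed, a coincidence gives $\varphi_2^{-1}\varphi_1=(\varphi_2')^{-1}\varphi_1'$. If this map were not the identity, its fixed set would equal both types. By averaging, there are $\gg d^{2-2\delta}$ pairs $(\varphi,\varphi')$ for which $\gg|X|d^{-2\delta}$ points of $X$ have both images in the multinet. Now apply (Q3).
\end{proof}

We need a version of (Q2) in which one of the three points is unconstrained. As in \cite{ST}, the proof counts configurations inside small cells.

\begin{lemma}\label{cells}
Let $Y\subset\C$ be finite and $r\ge1$. There is a partition of $\C$ into $O(r)$ cells, each containing at most $1+|Y|/r$ points of $Y$, with the following property. A curve $\gamma\subset\C^2$ of degree at most $D$, where $D\ge2$, without horizontal or vertical components, meets at most $D^{O(1)}r$ products of two cells.
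\end{lemma}

\begin{proof}
By \cite{GK} there is a squarefree real polynomial $f$ of degree $O(\sqrt r)$ on $\C=\mathbb R^2$ such that each of the $O(r)$ components of $\{f\ne0\}$ contains at most $|Y|/r$ points of $Y$. After $O(r)$ points are removed, $\{f=0\}$ is a union of $O(r)$ smooth open arcs. Removing $O(r)$ more, we arrange that each arc contains at most $|Y|/r$ points of $Y$. The cells are the open regions, the arcs, and the removed points.

Let $(x,y)$ be the coordinates on $\C^2$. Since $\gamma$ has real dimension two, the sets $\gamma\cap\{f(x)f(y)\ne0\}$ and $\Sigma=\gamma\cap\{f(x)=f(y)=0\}$ have at most $D^{O(1)}r$ components \cite{BB}. This accounts for products of two regions. Only $O(Dr)$ points of $\gamma$ have a removed point as a coordinate.

It remains to count products in which one factor, say the first, is an arc. The first projection of $\gamma$ is a covering away from $D^{O(1)}$ values. Apart from the points over those values, the preimage of the arcs consists of $D^{O(1)}r$ analytic arcs. Cut them at the isolated points of $\Sigma$, and at the points where $y$ is a removed point. On each resulting arc $f(y)$ vanishes identically or nowhere, so the arc lies in a single product.
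\end{proof}

\begin{proposition}\label{twocurves}
Consider a proper family of $d^{2-o(1)}$ triples $(a,b,c)$ with $b\in\Gamma$ and $c\in\Gamma'$. Suppose $\Gamma,\Gamma'$ are curves of low degree and $\Gamma'$ contains no line. Then some cubic contains $d^{2-o(1)}$ of the triples.
\end{proposition}

\begin{proof}
We may assume that $\Gamma,\Gamma'$ are irreducible, of degree at most $e=d^{o(1)}$. By (Q2) we may assume that no $a$ lies on $\Gamma\cup\Gamma'$. After discarding at most half of the triples, every $a$ occurs in $d^{1-o(1)}$ of them. By (Q2) again, it suffices to put a large set of the points $a$ on a curve of low degree.

Let $f$ be the equation of $\Gamma'$, and put
$$P_{a,a'}(b,b')=f\bigl((a\times b)\times(a'\times b')\bigr).$$
For distinct $a,a'\notin\Gamma$, the point $ab\cap a'b'$ sweeps out a dense subset of the plane as $(b,b')$ runs over $\Gamma\times\Gamma$. So $P_{a,a'}$ cuts out a curve $\gamma_{a,a'}\subset\Gamma\times\Gamma$. Let $M_{a,a'}\subset\gamma_{a,a'}$ be the set of $(b,b')$ for which the family contains triples $(a,b,c)$ and $(a',b',c)$. In such a pair $b\ne b'$, and each coordinate determines the other. By the Cauchy-Schwarz inequality there is $J=d^{o(1)}$ such that at least $d^2/J$ pairs $(a,a')$ have $|M_{a,a'}|\ge d/J$. We keep only those pairs.

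\emph{Many of the curves have a common component.} Choose $N=e^{O(1)}$ exceeding the number of irreducible components of any intersection of curves $\gamma_{a,a'}$; this is possible by B\'ezout's inequality. Project $\Gamma$ generically to a line, and apply Lemma~\ref{cells} to the images of the points $b$. Each $M_{a,a'}$ meets at most $e^{O(1)}r$ products of cells, since a horizontal or vertical component contains at most one of its points. We can therefore choose $r=d^{1-o(1)}$, with $r\le d$, so that half of $M_{a,a'}$ lies in products containing more than $N$ of its points. A cell contains $d^{o(1)}$ points $b$, so each $(a,a')$ has $d^{1-o(1)}$ such products.

For each pair $(a,a')$ and each such product, record three things: the product, the set of all pairs $(b,b')$ of our points in it which lie on $\gamma_{a,a'}$, and one point of $M_{a,a'}$ in it. By \cite{RBG}, $s$ polynomials of degree $2e$ in six variables have at most $\binom{2es+6}{6}$ zero patterns. So there are at most $d^{2+o(1)}$ possible records, and some record is shared by a large set $\Pi$ of pairs. Given the recorded point $(b,b')$, each of $a,a'$ determines $c$, and hence the other. Thus the pairs in $\Pi$ have distinct first entries and distinct second entries.

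The intersection of the curves $\gamma_{a,a'}$ over $\Pi$ contains more than $N$ points of one set $M_{a,a'}$. Some component $\gamma$ contains two of them. It is a curve, it is not the diagonal, and both of its projections to $\Gamma$ are nonconstant.

The conditions $P_{a,a'}|_\gamma=0$ define a subvariety of $\PP\times\PP$ whose components have total degree $e^{O(1)}$. One component $V$ contains a large subset of $\Pi$. If the first projection of $V$ is not dominant, its image is the required curve.

\emph{The projection is not dominant.} Suppose it is, and let $(a,a')$ be a general point of $V$. Then $a$ is a general point of $\PP$, while $a'\ne a$ and $a'\notin\Gamma$. The formula $c=ab\cap a'b'$ defines a rational map $\gamma\to\Gamma'$. We do not have $c=b$ identically. Otherwise $\Gamma=\Gamma'$, and the infinitely many lines $bb'$ would all pass through $a'$, whereas $a'$ is not constant on $V$. So $\gamma\to\Gamma$ factors through
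$$\Gamma_a=\{(b,c)\in\Gamma\times\Gamma' : b\ne c,\ a\in bc\}.$$
The map $(b,c)\mapsto bc$ has two-dimensional image, so $\Gamma_a$ is irreducible by Bertini's theorem.

A tangent from $a$ to $\Gamma'$ is a general tangent of $\Gamma'$. Unless $\Gamma=\Gamma'$ is a conic, it meets $\Gamma$ transversally at a smooth point $b$ other than the point of contact. This $b$ is not one of the finitely many branch points of the normalization of $\gamma$ over $\Gamma$. But $\Gamma_a\to\Gamma$ is branched at $b$, a contradiction.

If $\Gamma=\Gamma'$ is a conic, then $\gamma$ is the graph of $\iota_{a'}\iota_a$, whose fixed set is $\Gamma\cap aa'$. So $a$ lies on a line determined by $\gamma$, again a contradiction.
\end{proof}

\section{Multinets with a point of high multiplicity}

\begin{theorem}\label{main}
There are $c>0$ and $d_0$ such that a multinet in $\CP^2$ of degree $d\ge d_0$ is standard if either of the following holds.
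\begin{enumerate}
\item Some point lies on lines of total multiplicity at least $d^{1-c}$.
\item All but at most $cd$ of the lines in two of the classes are dual to points of a curve of degree at most $d^c$.
\end{enumerate}
\end{theorem}

If the theorem fails, there is a sequence of counterexamples with $d\to\infty$ and $c\to0$. We first treat the case in which some line of $\PP$ has weight $d^{1-o(1)}$; this includes (i). The plan is to divide most of the points into cosets.

\begin{definition}\label{blocks}
A \emph{block structure} consists of a fixed $\epsilon>0$, a curve $\Delta$ which is either a smooth conic and a line or a union of lines, and $d^{o(1)}$ disjoint sets called \emph{blocks}. Each block lies in one class and on one component of $\Delta$. A block is \emph{big} if it has at least $d^{1-\epsilon/3}$ points. Two blocks are \emph{linked} if their classes differ and they do not lie on the same linear component. We require the following.
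\begin{enumerate}
\item The points outside all blocks form a small set, and there are two linked large blocks.
\item For linked big blocks $X,Y$ there is a block $Z$, linked to both, with this property. For any two of $X,Y,Z$, all but $O(d^{2-\epsilon})$ of the pairs in their product span a line containing exactly three points of the multinet, one from each of $X,Y,Z$.
\end{enumerate}
We call $(X,Y,Z)$ a \emph{trio}.
\end{definition}

Apply Lemma~\ref{cover} to a line of weight $d^{1-o(1)}$. The resulting curve has low degree, and each of its components contains a large set of points. There are two cases, according to whether a component of degree at least two appears.

\begin{lemma}\label{conic}
Suppose $A$ has weight $d^{1-o(1)}$ on $L$, and the curve $\Gamma$ of Lemma~\ref{cover} has a component $Q$ which is not a line. Then $Q$ is a conic, and the intersections of the classes with $Q\setminus L$ and with $L\setminus Q$ form a block structure.
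\end{lemma}

\begin{proof}
We may assume $Q\cap B$ is large. A point of $A$ or $C$ is joined to $Q\cap B$ by a large set of mixed lines, so by \eqref{sums} its weight is $d^{o(1)}$. In particular $A\cap L$ is large.

Let $L'$ be any line containing a large set $Z$ from one class, and let $Y\subset Q$ be a large set from another class. Omit the $d^{o(1)}$ points of $Q\cap L'$. Each line $zy$ contains a point $w\notin L'$ of the third class. By Lemma~\ref{cover}, these points $w$ lie on a curve of low degree. Each line arises from $d^{o(1)}$ pairs $(z,y)$. So (Q2) shows that $Q$ is a conic, and that $\iota_z(y)$ is in the third class for all but $d^{11/6+o(1)}$ pairs.

Taking $L'=L$, we find that $Q\cap C$ is large too. Hence all weights are $d^{o(1)}$. Moreover $L$ is the only line containing a large set of points. For if $L'$ were another, let $Y$ be $Q\cap B$ or $Q\cap C$, avoiding the class of $Z$. Most points of $Y$ would be sent into the multinet by $d^{1-o(1)}$ involutions of each of the types $L\cap Q$ and $L'\cap Q$. This contradicts Lemma~\ref{types}.

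It follows that $\Gamma$ has no linear component. A mixed line other than $L$ therefore contains $d^{o(1)}$ points of $B$, and hence $d^{o(1)}$ points in all.

Suppose some class has a large subset $W$ off $Q\cup L$. Let $Y$ be $Q\cap B$ or $Q\cap C$, avoiding that class. Joining $W$ to $Y$ gives $d^{2-o(1)}$ mixed lines. On each choose a triple with one point from each class, including a point of $W$ and a point of $Y$. Since $B\cup C\subset\Gamma\cup L$, Proposition~\ref{twocurves} gives a cubic containing large subsets of both $Y$ and $W$. It consists of $Q$ and a line other than $L$, which we have just excluded.

So the set of points outside the blocks has size $O(d^{1-\epsilon})$ for some $\epsilon>0$. These points lie on $O(d^{2-\epsilon})$ mixed lines. Any other mixed line except $L$ contains exactly three points, two on $Q$ and one on $L$. This gives Definition~\ref{blocks}(ii).
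\end{proof}

Suppose instead that $\Gamma$ consists of lines. One of them, $L'$, contains a large subset of $B$, say. Apply Lemma~\ref{cover} to $L'$. Either Lemma~\ref{conic} applies with the classes permuted, or $A\cup C$ is covered by lines as well. Only $B\cap L$ may remain uncovered. If it is nonempty, then $L$ is mixed and contains a large set by Lemma~\ref{basic}. We are thus in the following situation.

\begin{lemma}\label{lines}
Suppose the multinet lies on a union $\Delta$ of $e=d^{o(1)}$ lines, each containing a large set of its points. Then it has a block structure in which each big block has two distinguished points on its line, its \emph{vertices}. A big block is determined by its class and its vertices. The blocks of a trio lie on the three sides of a triangle, and their vertices are those of the triangle.
\end{lemma}

\begin{proof}
Call a point of the multinet \emph{simple} if it lies on just one line of $\Delta$. At most $e^2$ points are not simple. A mixed line not in $\Delta$ contains at most $e$ points, so it has $n_\ell\le e$. By \eqref{sums} and Lemma~\ref{basic}, a simple point lies on at least $d/2e$ such lines. In particular, each of the other two classes has a large subset off the line of $\Delta$ through that point.

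Fix $\delta=1/100$. Let $x\in L_1$ be simple, and let $L_2,L_3$ be two further lines of $\Delta$. Let $N(x;L_2,L_3)$ count the mixed lines through $x$ that meet $L_2$ and $L_3$ in simple points. If this number is at least $d^{1-\delta}$, say that $x$ has type $L_1\cap(L_2\cup L_3)$. By Lemma~\ref{types}, at most $d^{4/5+3\delta+o(1)}$ points have two types. Divide the points with exactly one type into blocks, according to class, line and type.

Call a mixed line not in $\Delta$ \emph{irregular} if it contains a nonsimple point or a point with two types, or if it is counted by some $N(x;L_2,L_3)<d^{1-\delta}$. Call it \emph{regular} otherwise. With $\epsilon=\delta/2$, there are $O(d^{2-\epsilon})$ irregular lines. A simple point outside all blocks lies on at least $d/2e$ of them, so such points form a small set. Together with the first paragraph, this gives Definition~\ref{blocks}(i).

On a regular line, the type of each point can be read off from any two of the other points. If one of these types is a single point $u$, then all lines of $\Delta$ involved pass through $u$. Otherwise just three lines are involved, and they form a triangle; any two of the three blocks then determine the third. It remains only to show that no big block has a one-point type.

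Suppose a big block $X\subset A\cap L_1$ has type $\{u\}$. Let $Y$ be a large subset of $B$ or $C$ on another line $L_2$ of $\Delta$. Most pairs in $X\times Y$ span regular lines, so $u\in L_2$ and most of $Y$ has type $\{u\}$. Such a set $Y$ exists, and we can repeat the argument starting from it. Every line of $\Delta$ contains a large subset of some class, so all lines of $\Delta$ pass through $u$.

Choose affine coordinates $(x,y)$ with $L_1$ at infinity and $u$ the vertical direction. The other lines of $\Delta$ are $x=x_j$, for $1\le j<e$. Let $\sigma_1,\dots,\sigma_{e-1}$ be the slopes of distinct points of $X$. Put $g=m$ on $B$, $g=-m$ on $C$, and
$$g_j(\xi)=\sum_y g(x_j,y)\exp(\xi y).$$
The sum of $g$ along any affine line of slope $\sigma_i$ is zero. Hence
$$\sum_j\exp(-\xi\sigma_ix_j)\,g_j(\xi)=0\qquad(1\le i<e).$$
The determinant of this system is not identically zero, because its first Taylor coefficient that can be nonzero is a nonzero multiple of a product of two Vandermonde determinants. So every $g_j$ vanishes. This is impossible, since $B$ has points off $L_1$.
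\end{proof}

\begin{lemma}\label{cosets}
In either block structure there are integers $n=d^{1-o(1)}$ and $\mu\geq1$ with the following properties. Each big block differs in $o(n)$ points from a coset of the $n$th roots of unity in $\C^*$, where $\C^*$ is its component with the two vertices, or the two points of $Q\cap L$, removed. The cosets of a trio form an algebraic net. All but $o(n)$ points of the multinet lie in big blocks and have weight $\mu$.
\end{lemma}

\begin{proof}
In a trio, the numbers $|X||Y|$, $|X||Z|$, $|Y||Z|$ agree up to $O(d^{2-\epsilon})$. So the three sizes are asymptotically equal. The points of a mixed line with exactly three points have equal weights, so most points of a trio have a common weight. There is a trio of large blocks, and every big block is linked to one of its members. Hence all big blocks have asymptotically the same large size, and the same prevailing weight. The points outside them form a small set.

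Apply (Q4) to each trio, in the group of the corresponding cubic. That group has a nontrivial finite subgroup, so in Lemma~\ref{conic} the line is not tangent to the conic. Two distinct cosets of asymptotically equal size share at most about half of their elements. So the coset attached to a block does not depend on the trio.
\end{proof}

\begin{proposition}\label{rich}
If some line of $\PP$ has weight $d^{1-o(1)}$, then the multinet is standard for large $d$.
\end{proposition}

\begin{proof}
We show that the cosets of Lemma~\ref{cosets} form a standard multinet, up to $o(n)$ points. In every case this will be the Fermat net, or will have a class with a coset on a conic or cosets on two different lines. Lemma~\ref{rigid} then applies with $s=o(n)$. Number the classes $1,2,3$.

Suppose $\Delta=Q\cup L$. At least two classes have big blocks on $Q$. If only two do, the trio property shows that there is exactly one big block on $L$, in the remaining class. This is an algebraic net. If all three do, use the coordinates of Example~\ref{ex3}. The cosets on $Q$ are $t^n=t_i$, with distinct $t_i$, and the coset of class $i$ on $L$ is $w^n=t_jt_k$. This is Example~\ref{ex3}.

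Now let $\Delta$ consist of lines. Regard a big block as an edge joining its vertices, colored by its class. Any two linked edges are sides of a triangle with three colors. Fix such a triangle $P_1P_2P_3$, with color $i$ opposite $P_i$. We claim:
\begin{equation}\label{rule}
\text{an edge of color $1$ either equals $P_2P_3$ or has $P_1$ as a vertex.}
\end{equation}
Indeed, suppose $P_1$ is not a vertex. The edge is linked to at least one of $P_1P_2$ and $P_1P_3$, say the first, so it has $P_2$ as a vertex. It is then linked to $P_1P_3$ as well, so it has $P_3$ as a vertex.

Suppose there is a fourth vertex $P_0$, on an edge of color $1$, say. That edge is $P_0P_1$. By symmetry assume $P_0$ is off the line $P_1P_2$. Then $P_0P_2$ is an edge of color $2$. The point $P_0$ is off one of the lines $P_1P_3$, $P_2P_3$, and in either case $P_0P_3$ is an edge of color $3$. We have a complete graph on four vertices with opposite edges of equal color.

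At most one of its four faces is collinear. Applying \eqref{rule} to three noncollinear faces shows that there are no further edges, since such an edge would have three vertices. Represent $P_i$ by a linear form $x_i$. The cosets are the factors of forms $x_i^n-c_{ij}x_j^n$, and $c_{ij}c_{jk}c_{ki}=1$ on each noncollinear face. Choose a vertex on no collinear face, and rescale so that $c_{ij}=1$ on the edges at that vertex. Then all $c_{ij}=1$, and we have Example~\ref{ex4}. The six cosets nearly coincide with disjoint sets, so cancellation affects only $o(n)$ factors.

Finally suppose $P_1,P_2,P_3$ are the only vertices. Write $(i,j)$ for an edge of color $j$ opposite $P_i$, and let $\{i,j,k\}=\{1,2,3\}$. The edges $(i,j)$ and $(k,k)$ force $(j,i)$. The edges $(i,j)$ and $(k,i)$ force $(j,k)$. So there are three, five or nine edges. The cosets are given by values $c_{ij}$ of $(y/z)^n$, $(z/x)^n$, $(x/y)^n$, and the product of these values over each trio is $1$. After rescaling, three edges give the Fermat net, and five give \eqref{five} apart from the factor $x^n$. With nine edges, all $2\times2$ minors of $(c_{ij})$ vanish. Thus $c_{ij}=s_it_j$ with $s_1s_2s_3=t_1t_2t_3=1$. Rescaling makes every $s_i=1$, which gives Example~\ref{ex2}.
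\end{proof}

The next proposition completes the proof of Theorem~\ref{main}.

\begin{proposition}\label{thin}
Suppose every line of $\PP$ has weight at most $d^{1-\epsilon}$, for a fixed $\epsilon>0$. Suppose all but $o(d)$ points of $B\cup C$ lie on a curve $\Gamma$ of low degree. Then for large $d$ the multinet is an algebraic net on an irreducible cubic.
\end{proposition}

\begin{proof}
Linear components of $\Gamma$ carry $o(d)$ points, so we may assume $\Gamma$ is reduced and has none. Let $S$ be the set of points of $B\cup C$ that are not smooth points of $\Gamma$. Choose $R\to\infty$ so slowly that $R=d^{o(1)}$ and $R|S|=o(d)$.

Give each mixed line the mass $n_\ell^2$; the total mass is $d^2$. By Lemma~\ref{basic} and (Q1), summed dyadically, lines with more than $R$ points have mass $O(d^2/R+d^{2-\epsilon})$. By \eqref{sums}, the other lines meeting $S$ have mass at most $R|S|d$. Discard both kinds.

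Next consider the remaining lines that contain a triple in $A\times B\times C$ lying on no irreducible cubic component of $\Gamma$. Suppose there are $d^{2-o(1)}$ of them. Proposition~\ref{twocurves} gives a cubic containing $d^{2-o(1)}$ such triples. It is irreducible, since otherwise a line would contain a large set. It contains a large subset of $\Gamma$, so it is a component of $\Gamma$, a contradiction. These lines therefore have mass $o(d^2)$, and we discard them too.

On a surviving line, each point of $B\cup C$ lies on a unique component of $\Gamma$. So all its points lie on one irreducible cubic. Hence it has exactly three points, of equal weight. Thus, if $b\in B$ and $c\in C$ are chosen independently according to weight, then with probability $1-o(1)$ they have the same weight and lie on the same cubic component. It follows that one cubic $E$ and one weight $\mu$ account for all but $o(d^2)$ of the mass.

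Each class now has $(1+o(1))d/\mu$ smooth points of $E$ of weight $\mu$, and these form $(1-o(1))(d/\mu)^2$ collinear triples. The remaining points have total weight $o(d)$. Lemma~\ref{basic} gives $\mu\le3$. We conclude by (Q4) and Lemma~\ref{rigid}(i).
\end{proof}

\section{The Riemann-Hurwitz type formula and multinets over number fields}

The formula of \cite[Theorem 4.2]{FY} requires a multinet to have many intersection points, and a finite plane has few. In characteristic $p$ the general fiber of the pencil may be singular, so we derive the inequality we need from a Chern class.

\begin{theorem}\label{finite}
Let $F,G,H$ be pairwise coprime ternary forms of degree $d\ge1$ over $\FF_q$, each a product of linear forms over $\FF_q$, with $F+G+H=0$. Suppose that at every point each of them has multiplicity less than the characteristic $p$. Then two of them have at most $14(q+1)$ distinct linear factors each.
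\end{theorem}

The Fermat net of degree $p-1$ shows that the order of magnitude is correct for $q=p$.

\begin{proof}
Here we work in the original plane. Let $\LL$ be the set of lines, $\X$ the set of base points, and $\Y$ the set of other intersection points. Each of these sets has at most $N=q^2+q+1$ elements. At $x\in\X$ the leading forms of $F,G,H$ are pairwise coprime, so they have a common degree $n_x$. Put $\sigma=\sum n_x$, and let $r_y$ be the number of lines through $y\in\Y$.

Blow up $\X\cup\Y$ to obtain a surface $S$. The pencil becomes a morphism $S\to\mathbb P^1$, with fiber class $\Phi$. Let $D$ be the reduced union of the three special fibers. It has normal crossings, and its components have multiplicities less than $p$ in those fibers. Pulling back differentials with logarithmic poles at the three special values gives a section $s$ of $\mathcal E=\Omega^1_S(\log D)(-\Phi)$. The residues of $s$ are nonzero, so $s$ does not vanish anywhere on $D$.

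Let $Z$ be the divisorial part of the zero scheme of $s$. It is disjoint from $D$. Hence it lies in fibers, has $Z^2\le0$, and contains no exceptional curve of the blow-up. Restricting $s$ to a general line shows that the image of $Z$ in the plane has degree at most $|\LL|-2-d$. Since $c_2(\mathcal E(-Z))\ge0$,
$$c_2(\mathcal E)\ge K_S\cdot Z-Z^2\ge-3(|\LL|-2-d).$$
On the other hand, with $\chi$ the Euler characteristic,
$$c_2(\mathcal E)=\chi(S)-\chi(D)-K_S\cdot\Phi=3+|\X|-2|\LL|+\sum_{\Y}(r_y-1)+3d-\sigma .$$
Therefore
\begin{equation}\label{RH}
\sigma\le|\X|+|\LL|+\sum_{\Y}(r_y-1).
\end{equation}

Let $\ell\in\LL$ have multiplicity $w$ and contain $t$ base points. The other lines of its class have total multiplicity $d-w$. Those meeting $\ell$ at base points account for $\sum_{x\in\ell}(n_x-w)=d-wt$. So $\sum_{y\in\ell}(r_y-1)\le wt$. Summing over $\ell$ gives $\sum r_y(r_y-1)\le3\sigma$. By \eqref{RH} and the Cauchy-Schwarz inequality, $\sigma\le2N+\sqrt{3\sigma N}$. Hence $\sigma\le7N$.

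The number $I$ of incidences between $u$ points and $v$ lines of the plane over $\FF_q$ satisfies
$$|I-(q+1)uv/N|\le\sqrt{quv};$$
see \cite{Vi}. Suppose $F$ and $G$ both have more than $14(q+1)$ distinct factors, and let $v$ be the number for $F$. The inequality with $I=0$ shows that at most $N/4$ rational points lie off $G=0$. Applying it again, the lines of $F$ have at most $(q+1)v/2$ incidences with those points. So they have at least $(q+1)v/2$ incidences with base points. Then $(q+1)v/2\le\sigma\le7(q+1)^2$, a contradiction.
\end{proof}

Let $K$ be a number field and $T\ge3$. An arrangement over $K$ has \emph{height at most $T$} if its hyperplanes have equations with coefficients in $\OO_K$, all of whose conjugates have absolute value at most $T$.

\begin{theorem}\label{height}
For every number field $K$ there is $\kappa$ such that every multinet over $K$ of height at most $T$ has degree $d\le\kappa(\log T)^\kappa$.
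\end{theorem}

\begin{proof}
Otherwise there is a sequence of multinets over $K$ with $d\to\infty$ and $\log T=d^{o(1)}$. We return to the dual plane.

Suppose some line has weight $d^{1-o(1)}$. By Lemma~\ref{cosets}, the multinet contains all but $o(n)$ points of a coset of the $n$th roots of unity on a line, where $n\to\infty$. Multiplication by a primitive $n$th root $\zeta$ takes three $K$-rational points of that line to $K$-rational points. So it lies in $\mathrm{PGL}_2(K)$, and $\zeta+\zeta^{-1}\in K$. This fails for large $n$. We may therefore assume that all lines have weight at most $d^{1-\epsilon}$, for a fixed $\epsilon>0$.

\emph{Reduction.} Fix $0<\eta<\min(\epsilon,1/10)$ and put $M=d^{1-\eta}$. There are $\gg M/\log M$ primes $\p$ of $K$ whose norm is a rational prime $p\in[M,2M]$. Say that two points of the multinet \emph{collide} at $\p$ if they are distinct and have the same reduction. By the bound on $T$, a given pair collides at no more than $d^{o(1)}$ primes. Likewise, a noncollinear triple becomes collinear at no more than $d^{o(1)}$ primes.

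Suppose a line modulo $\p$ receives total weight $w\ge p$. Counted with weights, it carries $w^3$ ordered triples. At most $3w^2d^{1-\epsilon}=o(w^3)$ of these are collinear over $K$. There are $27d^3$ weighted triples in all, so this happens for at most $d^{3\eta+o(1)}$ primes. We discard them.

For a remaining prime, scale $F,G,H$ to be $\p$-primitive. Write $\alpha F+\beta G+\gamma H=0$, where $\alpha,\beta,\gamma$ are $\p$-integral and not all zero modulo $\p$. At most one of them vanishes modulo $\p$. If $\alpha$ does, then $G$ and $H$ become proportional, and every point of $B\cup C$ collides with another point. If none does, divide the three reductions by their greatest common divisor. A point that collides with no other survives as a factor. The quotients are constant or satisfy the hypotheses of Theorem~\ref{finite}.

In every case there are two classes in which all but $O(M)$ points take part in a collision at $\p$. The same two classes, say $B$ and $C$, occur for a third of the primes. Hence all but $O(M)$ points $x\in B\cup C$ take part in collisions at $\gg M/\log M$ primes. For each such $x$ we can choose $d^{1-\eta-o(1)}$ distinct points $y_i$ and distinct primes $\p_i$, with $x$ and $y_i$ colliding at $\p_i$.

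\emph{An auxiliary curve.} We use Siegel's lemma in the manner of Walsh \cite{Wa}. Select each point of the multinet independently with probability $d^{4\eta-1}$. By Chernoff's inequality, there is a selection of $O(d^{4\eta})$ points which includes $d^{3\eta-o(1)}$ of the $y_i$ for every one of our points $x$. Choose $k=O(d^{2\eta})$ so that there are at least twice as many monomials of degree $k$ as selected points. Siegel's lemma gives a nonzero form $P$ of degree $k$ over $\OO_K$ that vanishes at the selected points. The conjugates of its coefficients are at most $\exp(d^{2\eta+o(1)})$.

The conjugates of $P(x)$ obey a bound of the same form. If $P(x)$ were nonzero, it would lie in at most $d^{2\eta+o(1)}$ primes. But it lies in $\p_i$ whenever $y_i$ is selected. So $P(x)=0$. Thus all but $O(d^{1-\eta})$ points of $B\cup C$ lie on a curve of degree $O(d^{2\eta})$.

\emph{Conclusion.} Letting $\eta$ tend to zero sufficiently slowly, we obtain the hypotheses of Proposition~\ref{thin}. So $A$ is a coset of a subgroup of order $d$ on an irreducible cubic $E$. Since $E$ has at least ten $K$-rational points, it is defined over $K$. Taking a point of $A$ as origin, we get $d$ rational torsion points on an elliptic curve or a one-dimensional torus over $K$. For elliptic curves, Merel's theorem \cite{Me} bounds $d$ in terms of $[K:\mathbb Q]$. A torus splits over an extension of degree at most two, which then contains the $d$th roots of unity. In both cases $d$ is bounded, a contradiction.
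\end{proof}

A component of the first resonance variety is \emph{nonlocal} if the hyperplanes supporting it have rank at least three.

\begin{corollary}
For every number field $K$ there is $\kappa'$ with the following property. In a central arrangement over $K$ of any rank and of height at most $T$, every nonlocal component of the first resonance variety is supported on at most $\kappa'(\log T)^{\kappa'}$ hyperplanes.
\end{corollary}

\begin{proof}
Pass to the support, which has $N$ hyperplanes, say. After restricting to a suitable coordinate subspace, we may assume there are at most $N$ variables. Substitute for them linear forms in three variables, so that every independent triple of hyperplanes stays independent. This requires the nonvanishing of a polynomial of degree at most $3N^3$, so it can be done with integer coefficients of size at most $3N^3$.

We obtain a nonconcurrent line arrangement of height $TN^{O(1)}$ with the same flats of rank two, and hence the same first resonance variety. By \cite[Theorem 2.5]{FY} it supports a multinet, which has at most four classes \cite{Yu09}. Any three of the classes form a multinet, of degree at least $N/4$. Theorem~\ref{height} gives $N\le4\kappa(\log T+O(\log N))^\kappa$, and the claim follows.
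\end{proof}

\end{document}
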